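\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cInd}{c-Ind}
\newcommand{\Fq}{\mathbf F_q}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathcal H}
\newcommand{\fin}{\mathrm{fin}}
\title{Supersingular representations of $\GL_2(F)$\\ with prescribed Hecke submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-Archimedean local field with residue field $\Fq$ of characteristic $p$, and let $G=\GL_2(F)$. Barthel and Livn\'e \cite{bl} classified the irreducible smooth $\overline{\mathbf F}_p$-representations of $G$ with a central character, apart from the supersingular ones. For $F=\Qp$ these were found by Breuil \cite{br}. In that case the invariants $\pi^{I_1}$ under the pro-$p$ Iwahori subgroup always form a simple module over the Hecke algebra $\HH$ of $I_1$. For arbitrary $F$, Pa\v sk\=unas \cite{pas} proved that every \emph{simple} supersingular $\HH$-module is contained in $\pi^{I_1}$ for some irreducible admissible supersingular $\pi$. This gave him $q(q-1)/2$ such representations on which a fixed uniformiser acts trivially.

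His method of diagrams has since produced many more. Breuil and Pa\v sk\=unas \cite{bp} found infinite families for unramified $F\neq\Qp$. Schein \cite{schein2} and Sheth \cite{sheth} did so for other fields with $q\neq p$. Non-admissible irreducible representations were constructed in \cite{le,gls}, and for $q=p$ very recently in \cite{ls,huang}. These works exclude small primes, and each starts from particular diagrams, chosen so that their irreducibility can be checked.

In this paper we determine \emph{all} the finite dimensional $\HH$-modules for which the conclusion of Pa\v sk\=unas's theorem holds. We assume only that $F\neq\Qp$; the prime $p$ and the characteristic of $F$ are arbitrary. Theorem \ref{main} says:
\begin{quote}\emph{A non-zero finite dimensional $\HH$-module $M$ embeds in $\pi^{I_1}$, for some irreducible admissible supersingular $\pi$, if and only if the centre of $G$ acts on $M$ by a character and all composition factors of $M$ are supersingular. There are then infinitely many such $\pi$.}\end{quote}
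So the composition factors, their multiplicities and the extensions between them can be prescribed at will.

We deduce this from a statement about representations of $G$. Let $V$ be finitely presented, with a central character, and generated by its $I_1$-invariants. It has a largest subrepresentation $V^{\fin}$ of finite length. Theorem \ref{residual} says:
\begin{quote}\emph{A non-zero finite dimensional subspace $W$ of $V$ injects into some irreducible admissible supersingular quotient of $V$ if and only if $W\cap V^{\fin}=0$.}\end{quote}
For example, let $\pi_1,\dots,\pi_m$ be any irreducible supersingular representations with the same central character, admissible or not. Then every finite dimensional diagram in $\pi_1\oplus\dots\oplus\pi_m$, of any level, occurs in a single irreducible admissible representation (Corollary \ref{diagrams}).

On the way we make precise the observation in \cite{pas} that the representations $H_0(X,\mathcal V_\gamma)$ studied there are in general far from irreducible. Each of them, and each universal supersingular module, has \emph{every} irreducible representation with the same central character as a subquotient (Theorem \ref{universal}). Some non-supersingular subquotients of universal modules had been found by Morra \cite{morra}.

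Section \ref{secdiag} collects elementary facts on diagrams and finitely presented representations. Several of them are close to results of Hu \cite{hu}, Schraen \cite{schraen} and Shotton \cite{shotton}. Section \ref{secsub} proves Theorem \ref{universal}. The hypothesis $F\neq\Qp$ enters there twice. We use the theorem of Hu, Schraen and Wu \cite{hu,schraen,wu} that supersingular representations are not finitely presented. We also use certain explicit invariant vectors, variants of those in \cite{schein1,hendel,wu}. A comaximality argument then produces arbitrary finite direct sums of compactly induced weights as subquotients. In Section \ref{secsuper} we use these sums to impose relations which make given subrepresentations generate everything, much as one adds long relators to a presentation of a group. Admissibility comes from injective envelopes, as in \cite{pas,bp}, with an additional argument which covers $p=2$.

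We prescribe a submodule of $\pi^{I_1}$, and not the whole module. We also do not know whether the hypothesis that $V$ is generated by its $I_1$-invariants can be removed from Theorem \ref{residual}.

\subsection{Notation}

Let $\oo$ be the ring of integers of $F$, $\pp$ its maximal ideal and $\varpi$ a uniformiser. Let $[\lambda]$ be the Teichm\"uller lift of $\lambda\in\Fq$. We put $k=\overline{\mathbf F}_p$, fix an embedding $\Fq\subset k$ and write $q=p^f$.

Let $Z$ be the centre of $G$, let $K=\GL_2(\oo)$, let $I\subset K$ be the upper triangular Iwahori subgroup and $I_1$ its pro-$p$ Sylow subgroup. Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\quad t=s\Pi=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix}.$$
Let $N$ be the group generated by $I$ and $\Pi$, and let $U_0=u(\oo)$. Let $\Delta$ be the group of diagonal matrices in $K$, and $H\subset\Delta$ the subgroup of those with Teichm\"uller entries. We identify the characters of $I$, $\Delta$ and $H$. We write $\chi^s$ for the conjugate of $\chi$ by $s$, and $\alpha$ for the character $\mathrm{diag}([\lambda],[\mu])\mapsto\lambda\mu^{-1}$. In $k[G]$ we put
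$$S=\sum_{\lambda\in\Fq}u([\lambda])s,\qquad \Phi=S\Pi=\sum_{\lambda\in\Fq}u([\lambda])t.$$

All representations are smooth and over $k$. We fix a smooth character $\zeta$ of $Z$, and \emph{central elements act through $\zeta$ on all representations of subgroups of $G$}. After an unramified twist we may assume that $\zeta(\varpi)=1$, so that $\Pi^2$ acts trivially. We write $\ind Y=\cInd_{KZ}^GY$ and regard $Y$ as a subspace of it. A \emph{weight} is an irreducible representation of $K$. We use the following standard facts.

\begin{itemize}
\item[(W)] \cite[\S3]{pas} A weight $\sigma$ has dimension at most $q$, and $\sigma^{I_1}=\sigma^{U_0}$ is a line. For each character $\chi$ of $I$ there is a unique weight $\sigma_\chi$ of dimension $>1$ such that $I$ acts on this line by $\chi$. It has the form
$$V_{\mathbf r}\otimes{\det}^a,\qquad V_{\mathbf r}=\bigotimes_{j=0}^{f-1}(\mathrm{Sym}^{r_j}k^2)^{\mathrm{Fr}^j},\quad 0\le r_j\le p-1.$$
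Let $\varphi\in\Ind_I^K\chi^s$ be a non-zero function supported on $I$. Then $S\varphi$ is $I_1$-invariant and generates $\sigma_\chi$. Moreover $\Ind_I^K\chi^s$ maps onto a twist of $V_{\mathbf{p-1-r}}$. If $\chi=\chi^s$, then $\Ind_I^K\chi$ is the direct sum of $\sigma_\chi$ and a character, and $S$ acts on $\sigma_\chi^{I_1}$ by $\pm1$.
\item[(BL)] \cite{bl} For a weight $\sigma$ we have $\End_G(\ind\sigma)=k[T]$, and $\ind\sigma$ is free over $k[T]$. If $\dim\sigma>1$, then $Tv=\Phi v$ for $v\in\sigma^{I_1}$. The irreducible supersingular representations are the irreducible quotients of the universal modules $\ind\sigma/(T)$. For $\lambda\neq0$, the representation $\ind\sigma/(T-\lambda)$ has finite length and no supersingular constituent.
\end{itemize}

\section{Diagrams}\label{secdiag}

\subsection{Homology}

\begin{defi} A diagram $D=(D_0,D_1)$ consists of a finite dimensional representation $D_0$ of $KZ$, an $I$-stable subspace $D_1\subseteq D_0$, and an action of $N$ on $D_1$ extending that of $IZ$.
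\end{defi}

As in \cite[\S5]{pas}, $D$ defines a coefficient system on the Bruhat--Tits tree. Its complex of oriented chains is
$$\partial:\cInd_N^G(D_1\otimes\delta)\longrightarrow\ind D_0,$$
where $\delta$ is trivial on $IZ$ and $\delta(\Pi)=-1$. We denote the cokernel by $H_0(D)$. A $G$-map $H_0(D)\to V$ is the same as a $K$-map $D_0\to V$ which commutes with $\Pi$ on $D_1$.

A \emph{subdiagram} of a representation $V$ of $G$ is a diagram formed by subspaces of $V$ with the inherited actions. It \emph{presents} $V$ if $H_0(D)\to V$ is bijective. For example, $(Y,0)$ presents $\ind Y$. For a subdiagram $D$ we put $D^{(0)}=D$ and
$$D_1^{(n+1)}=D_0^{(n)}+\Pi D_0^{(n)},\qquad D_0^{(n+1)}=\langle KD_1^{(n+1)}\rangle .$$
The union of these spaces is $\langle GD_0\rangle$.

\begin{lem}\label{tree} Let $D$ be a diagram and $V=H_0(D)$.
\begin{itemize}
\item[(i)] The maps $\partial$ and $D_0\to V$ are injective.
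\item[(ii)] Let $D'\supseteq D$ be a subdiagram of $V$. If $D_0$ generates $H_0(D')$, then $D'$ presents $V$. In particular, every $D^{(n)}$ presents $V$.
\item[(iii)] We have $D_0^{(1)}/D_0=\bigoplus_{g\in K/I}g\Pi(D_0/D_1)$, and $D_1^{(1)}/D_0$ is the summand with $g=1$.
\item[(iv)] If $x\in D_0\setminus D_1$, then $\Phi^nx\in D_0^{(n)}\setminus D_1^{(n)}$ for all $n\geq 0$. In particular, these vectors are linearly independent.
\end{itemize}
\end{lem}
\begin{proof}
The support of a non-zero $1$-chain is a finite forest. Its boundary is non-zero at each leaf, and there are at least two leaves. This gives (i). In (ii), the map $H_0(D)\to H_0(D')$ is surjective, and its composite with $H_0(D')\to V$ is bijective.

For (iii), suppose that $\sum_g g\Pi x_g\in D_0$ in $V$, with $x_g\in D_0$. This relation is a boundary supported on the base vertex and its neighbours. By looking at leaves, it is the boundary of a $1$-chain supported on the edges at the base vertex. Hence all $x_g$ lie in $D_1$.

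Part (iv) follows from (ii) and (iii) by induction, because the $u([\lambda])s$ represent the non-trivial cosets in $K/I$.
\end{proof}

\subsection{Finitely presented representations}

We call $V$ \emph{finitely presented} if some subdiagram presents it. We call a $K$-stable subspace $C\subseteq D_0$ \emph{closed} if $C\cap D_1$ is $N$-stable. Then $D/C=(D_0/C,\,D_1/(C\cap D_1))$ is a diagram. If $R$ is a subrepresentation of $H_0(D)$, then $R\cap D_0$ is closed.

\begin{lem}\label{closed} Let $D$ present $V$ and let $C\subseteq D_0$ be closed. Then $(C,C\cap D_1)$ presents $\langle GC\rangle$, the diagram $D/C$ presents $V/\langle GC\rangle$, and $\langle GC\rangle\cap D_0=C$.
\end{lem}
\begin{proof}
The boundary map of $D/C$ is injective. By the snake lemma,
$$0\to H_0(C,C\cap D_1)\to H_0(D)\to H_0(D/C)\to0$$
is exact. The last assertion holds because $D_0/C$ injects into $H_0(D/C)$.
\end{proof}

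\begin{cor}\label{coherent} Let $V$ be finitely presented and $R\subseteq V$ a subrepresentation. Then $R$ is finitely generated if and only if $V/R$ is finitely presented, and in that case $R$ is finitely presented.
\end{cor}
\begin{proof}
If $R$ is finitely generated, choose a presentation $D$ of $V$ such that $D_0$ contains the generators, and apply Lemma \ref{closed} to $R\cap D_0$.

Conversely, $\Hom_G(H_0(D'),-)$ commutes with filtered direct limits for every diagram $D'$. So if $V/R$ is finitely presented, then $V/R'\to V/R$ has a section for some finitely generated $R'\subseteq R$. Thus $R/R'$ is a direct summand of $V/R'$, and is finitely generated.
\end{proof}

We will use this corollary without further comment.

\begin{lem}\label{free} Let $D$ present $V$, and let $\tau\subseteq V$ be a weight not contained in $D_0$. Then $\langle G\tau\rangle\cong\ind\tau$ and $\langle G\tau\rangle\cap D_0=0$.
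\end{lem}
\begin{proof}
Replacing $D$ by some $D^{(n)}$, we may assume that $\tau\subseteq D_0^{(1)}$ and $\tau\cap D_0=0$. By Lemma \ref{tree} (iii), a non-zero vector of $\tau\cap D_1^{(1)}$ would have $q+1$ linearly independent $K$-translates. Since $\dim\tau\le q$, we get $\tau\cap D_1^{(1)}=0$. So $\tau$ is closed in $D^{(1)}$, and Lemma \ref{closed} applies.
\end{proof}

\begin{cor}\label{fin} Let $D$ present $V$. Every irreducible subrepresentation of $V$ meets $D_0$ non-trivially. There is a largest subrepresentation $V^{\fin}$ of finite length, and $(V/V^{\fin})^{\fin}=0$.
\end{cor}
\begin{proof}
The first assertion follows from Lemma \ref{free}, as $\ind\tau$ is reducible. By Lemma \ref{closed} and induction, a subrepresentation of finite length has length at most $\dim D_0$. The rest follows.
\end{proof}

\section{Subquotients}\label{secsub}

From now on $F\neq\Qp$.

\begin{defi} Let $V$ and $V'$ be finitely presented. We say that $V$ involves $V'$ if $V'\cong A/B$ for finitely generated subrepresentations $B\subseteq A\subseteq V$.
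\end{defi}

This relation is transitive and compatible with finite direct sums.

\subsection{Change of weight}

Let $V$ be a representation of $G$. The operator $\Phi$ preserves $V^{U_0}$ and commutes there with $\Delta$. We call $x\in V^{U_0}$ \emph{free} if the $\Phi^nx$, $n\geq0$, are linearly independent.

\begin{lem}\label{phi}
\begin{itemize}
\item[(i)] Let $x\in V^{U_0}$ be free, and suppose that $\Delta$ acts on $x$ by $\chi$. For large $n$, the vector $\Phi^nx$ is $I_1$-invariant and generates $\sigma_\chi$ under $K$.
\item[(ii)] Let $\sigma$ be a weight, let $v$ span $\sigma^{I_1}$ and let $x\in(\ind\sigma)^{U_0}$. Then $\Phi^nx\in k[\Phi]v$ for large $n$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For $m\ge1$, let $J_m\subseteq I_1$ consist of the matrices with lower left entry in $\pp^m$. The vector $x$ is fixed by some $J_m$. The $u([\lambda])$ represent $J_m/tJ_{m+1}t^{-1}$, so $\Phi$ maps $V^{J_{m+1}}$ to $V^{J_m}$. Hence $y=\Phi^{n-1}x$ is $I_1$-invariant for large $n$. The group $I$ acts on $\Pi y$ by $\chi^s$, and (W) applies to $S\Pi y$.

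(ii) For large $n$, the vector $\Phi^nx$ lies in $\bigoplus_{j\ge0}\bigoplus_{b\in\oo/\pp^j}u(b)t^j\sigma$. The $U_0$-invariants of the $j$-th term are spanned by $\Phi^jv$.
\end{proof}

\begin{lem}\label{detect} Let $V$ be finitely presented. Suppose that $H$ acts by $\chi$ on a free vector $w\in V^{U_0}$. Then $V$ involves $\ind\sigma_\chi$.
\end{lem}
\begin{proof}
We use induction on the dimension of $L=\langle\Delta w\rangle$. Choose a $\Delta$-eigenvector $x\in L$, with character $\psi$. If $h(\Phi)x=0$ for a polynomial $h\neq0$, then the induction hypothesis applies to $h(\Phi)w$.

So suppose that $x$ is free. By Lemmas \ref{phi} (i) and \ref{free}, for large $n$ we have $R=\langle G\Phi^nx\rangle\cong\ind\sigma_\psi$. If $\psi=\chi$ we are done. Otherwise, Lemma \ref{phi} (ii) shows that every $\chi$-eigenvector of $H$ in $R^{U_0}$ is killed by a power of $\Phi$. Therefore $\Phi^nw$ remains free in $V/R$. Since $\Phi^nx$ vanishes there, the induction hypothesis applies to the image of $\Phi^nw$ in $V/R$.
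\end{proof}

\begin{prop}\label{link} For any two weights $\sigma$ and $\tau$, the representation $\ind\sigma$ involves $\ind\tau$.
\end{prop}
\begin{proof}
Let $v$ span $\sigma^{I_1}$, with character $\chi$. Let $D=(\sigma,0)$, a presentation of $\ind\sigma$. If $\chi=\chi^s$, then $\langle K\Pi v\rangle\cong\Ind_I^K\chi$ is the sum of the two weights with character $\chi$, and it meets $D_0$ trivially. By Lemma \ref{free}, the compact inductions of these two weights contain each other. So we need only consider weights of dimension $>1$. The characters of $I$ with central character $\zeta$ are the $\chi\alpha^i$. Hence it suffices to treat $\sigma=\sigma_\chi=V_{\mathbf r}\otimes\det^a$ and $\tau=\sigma_{\chi\alpha^{-1}}$.

For a function $\phi:\oo/\pp^2\to k$, put
$$e(\phi)=\sum_{x\in\oo/\pp^2}\phi(x)\,u(x)t^2v\in D_0^{(2)} .$$
The group $U_0$ acts on these vectors by translating $\phi$. Define functions $x_0,x_1$ by $x\equiv[x_0]+\varpi[x_1]\pmod{\pp^2}$. Then $H$ acts on $e(x_0)$ and $e(x_1)$ by $\chi\alpha^{-1}$.

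Let $\varphi=\Pi\Phi v$ and $P=\langle K\varphi\rangle$. By Lemma \ref{tree}, we have $P\cong\Ind_I^K\chi^s$ and $P\cap D_1^{(2)}=k\varphi$. The space $P$ is spanned by $\varphi$ and the vectors
$$e(x_0^i)=\sum_{\lambda\in\Fq}\lambda^i\,u([\lambda])s\varphi,\qquad 0\le i\le q-1.$$
By (W), $e(1)=S\varphi$ generates a copy of $\sigma$. We claim that there are a proper $K$-subrepresentation $C\subset P$ and a function $\phi\in\{x_0,x_1\}$ such that
\begin{equation}\label{claim}
(u-1)e(\phi)\in C\ \text{ for all }u\in U_0,\qquad e(\phi)\notin C+k\varphi .
\end{equation}
For $\phi=x_1$ the second condition is automatic, as $e(x_1)\notin P$.

\emph{Case 1: $p\in\pp^2$.} This includes the fields of characteristic $p$. The function $x_1$ is additive, so we may take $\phi=x_1$ and $C=\langle Ke(1)\rangle$.

In the remaining cases $F$ is unramified over $\Qp$, and so $f\ge2$.

\emph{Case 2: $r_0\neq0$.} Take $\phi=x_1$, and let $C$ be the kernel of the map $\theta$ from $P$ onto a twist of $V_{\mathbf{p-1-r}}$. By the addition law for Witt vectors, $(u-1)e(x_1)$ is a linear combination of the $e(x_0^{iq/p})$ with $0\le i\le p-1$. The coordinates of $\theta(u([\lambda])s\varphi)$ are linear combinations of monomials $\lambda^m$, where $m=\sum m_jp^j$ and $0\le m_j\le p-1-r_j$. The exponent $m+iq/p$ is less than $2(q-1)$. It differs from $q-1$, since it is congruent to $m_0<p-1$ modulo $p$. Therefore $\sum_\lambda\lambda^{m+iq/p}=0$, and $e(x_0^{iq/p})\in C$.

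\emph{Case 3: $r_0=0$.} Take $\phi=x_0$ and $C=\langle Ke(1)\rangle\cong\sigma$. The first condition is clear. If $y\in e(x_0)+k\varphi$, then $u([\lambda])y=y-\lambda e(1)$. If $y\in C$, the coordinates of $u([\lambda])y$ involve only monomials $\lambda^m$ with $0\le m\le q-1$ and $p\mid m$. These two properties are incompatible. This proves the claim.

Since $\varphi$ generates $P$, we have $C\cap D_1^{(2)}=0$. So $C$ is closed, and $D^{(2)}/C$ presents $V=\ind\sigma/\langle GC\rangle$. The vectors of $D_1^{(2)}$ have no component in the spaces $u(x)t^2\sigma$, $x\in\oo$. Hence (\ref{claim}) implies that $e(\phi)\notin C+D_1^{(2)}$. The image of $e(\phi)$ in $V$ is thus $U_0$-invariant, and it is free by Lemma \ref{tree} (iv). Lemma \ref{detect} finishes the proof.
\end{proof}

\subsection{Direct sums}

The next result is due to Hu \cite[\S5]{hu} if $F$ has characteristic $p$, to Schraen \cite{schraen} if $[F:\Qp]=2$, and to Wu \cite[Theorem 1.1]{wu} for all finite extensions $F\neq\Qp$.

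\begin{thm}\label{hsw} Let $\pi$ be an irreducible supersingular representation and $\sigma\subset\pi$ a weight. The kernel of $\ind\sigma\to\pi$ is not finitely generated.
\end{thm}

So $\pi$ is not finitely presented. On the other hand, if $V$ is finitely presented, then so are the constituents of $V^{\fin}$. Hence \emph{no constituent of $V^{\fin}$ is supersingular}. In particular, a finitely presented representation with an irreducible supersingular quotient has infinite length.

\begin{lem}\label{large} A finitely presented representation $V$ of infinite length involves $\ind\tau$ for every weight $\tau$.
\end{lem}
\begin{proof}
By Proposition \ref{link} it suffices to find one such $\tau$. We may assume that $V^{\fin}=0$. Choose a weight $\sigma\subset V$. If $\Hom_K(\sigma,V)$ is infinite dimensional, Lemma \ref{free} applies. Otherwise $T$ has an eigenvector in this space, and by (BL) the eigenvalue is $0$. Replacing $V$ by the corresponding image of $\ind\sigma/(T)$, we may assume that $V$ has an irreducible supersingular quotient $\pi$.

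Let $D$ present $V$, and let $C$ be the kernel of $D_0\to\pi$. By Theorem \ref{hsw}, the kernel of $H_0(D/C)\to\pi$ is non-zero, so it contains a weight $\tau$. This weight is not contained in $D_0/C$, and Lemma \ref{free} applies to $H_0(D/C)$.
\end{proof}

\begin{prop}\label{sums} A finitely presented representation of infinite length involves $\ind Y$ for every finite direct sum $Y$ of weights.
\end{prop}
\begin{proof}
By Lemma \ref{large} it is enough to show that $\ind\sigma$ involves $\ind\sigma\oplus\ind\sigma$. By the same lemma, $\ind\sigma/(T)$ has a finitely presented quotient $E$ which contains a copy of $\ind\sigma$. Let $\iota:\sigma\to E$ be the map whose image generates $E$, and let $D$ present $E$, with $\iota(\sigma)\subseteq D_0$. As $\Hom_K(\sigma,E)$ is infinite dimensional, it has an element $\iota'$ whose image is not contained in $D_0$. Put
$$R_0=\langle G\,\iota'(\sigma)\rangle,\qquad R_1=\langle G\,(\iota'-\iota)(\sigma)\rangle .$$
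Both are proper subrepresentations by Lemma \ref{free}, and $R_0+R_1=E$. So $E$ maps onto $E/R_0\oplus E/R_1$. Each summand is a non-zero finitely presented quotient of $\ind\sigma/(T)$. It therefore has infinite length, and involves $\ind\sigma$.
\end{proof}

\begin{thm}\label{universal} Let $V$ be finitely presented of infinite length, for instance $V=\ind\sigma/(T)$. Let $V'$ be a representation of countable dimension which is generated by its $I_1$-invariants. Then $V'$ embeds in a quotient of $V$. In particular, every irreducible representation with central character $\zeta$ is a subquotient of $V$.
\end{thm}
\begin{proof}
Consider the diagram with $D_0=\sigma_\chi\oplus\sigma_{\chi^s}$ and $D_1=D_0^{I_1}$, in which $\Pi$ exchanges the two lines. Its boundary map embeds $\cInd_{IZ}^G\chi$ in $\ind D_0$. By Proposition \ref{sums}, both $V$ and $\ind\sigma$ therefore involve $\cInd_{IZ}^G\chi\oplus\ind\sigma$, for all $\chi$ and $\sigma$.

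Write $V'$ as a quotient of $\bigoplus_{n\ge1}Q_n$, with $Q_n=\cInd_{IZ}^G\chi_n$. Apply the previous remark first to $V$, and then repeatedly to the summand $\ind\sigma$. We obtain subrepresentations $B_1\subseteq B_2\subseteq\dots$ of $V$ and embeddings
$$Q_1\oplus\dots\oplus Q_n\oplus\ind\sigma\hookrightarrow V/B_n ,$$
compatible on the $Q_i$. So $\bigoplus Q_n$ embeds in $V/\bigcup B_n$, and the theorem follows.
\end{proof}

\section{Supersingular representations}\label{secsuper}

\subsection{Imposing relations}

\begin{prop}\label{glue} Let $V$ be finitely presented and generated by $V^{I_1}$. Let $A_1,\dots,A_m$, $m\geq1$, be finitely generated subrepresentations of infinite length, whose sum is direct. Then $V$ has a finitely presented quotient of infinite length onto which every $A_j$ maps surjectively.
\end{prop}
\begin{proof}
Choose generators $x_1,\dots,x_n$ of $V$ on which $I$ acts by characters $\chi_1,\dots,\chi_n$. Fix a weight $\sigma$ of dimension $>1$. By Proposition \ref{sums}, after dividing $V$ by finitely generated subrepresentations of the $A_j$, we may assume that
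$$A_j\supseteq\ind Y_j,\qquad Y_j\cong\sigma\oplus\bigoplus_{i=1}^n(\sigma_{\chi_i}\oplus\sigma_{\chi_i^s}).$$
Put $Y=\bigoplus Y_j$ and $R=\ind Y\subseteq V$, and let $C$ be the presentation $(Y,0)$ of $R$.

Choose a presentation $D$ of $V$ such that $D_1$ contains $Y$ and the $x_i$. Then choose $l$ with $D_1\cap R\subseteq C_1^{(l)}$. Since $Y$ generates $H_0(C^{(l)})$, Lemma \ref{tree} (ii) shows that $D'=D+C^{(l)}$ presents $V$. Moreover $D_1'\cap R=C_1^{(l)}$. By Lemma \ref{tree} (iv), applied to $C$, the map
$$\Phi^l:Y^{I_1}\longrightarrow D_0'/D_1'$$
is injective. Let $v_j$, $z_{ij}$, $y_{ij}$ be the images under $\Phi^l$ of non-zero $I_1$-invariant vectors in the summands $\sigma$, $\sigma_{\chi_i}$, $\sigma_{\chi_i^s}$ of $Y_j$. They lie in $A_j\cap D_0'$, and all of them together are linearly independent modulo $D_1'$. The group $I$ acts on $y_{ij}$ by $\chi_i^s$, and on $z_{ij}+x_i$ by $\chi_i$.

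We may therefore define a new diagram by
$$D_0''=D_0',\qquad D_1''=D_1'\oplus\bigoplus_{i,j}\bigl(ky_{ij}\oplus k(z_{ij}+x_i)\bigr),$$
where $\Pi$ acts as before on $D_1'$ and exchanges $y_{ij}$ with $z_{ij}+x_i$. The representation $H_0(D'')$ is a quotient of $V$. In it we have $x_i=\Pi y_{ij}-z_{ij}$ for all $i$ and $j$, so each $A_j$ maps onto it.

Finally, $\langle Kv_1\rangle$ is a copy of $\sigma$ in $D_0''$. It meets $D_1''$ trivially, since $v_1\notin D_1''$. By Lemma \ref{closed}, $H_0(D'')$ contains $\ind\sigma$, and so it has infinite length.
\end{proof}

\subsection{Injective envelopes}

Injective envelopes are taken among smooth representations with central character $\zeta$.

\begin{prop}\label{adm} Every non-zero finitely presented quotient $E$ of $\ind\sigma/(T)$ has an irreducible admissible quotient.
\end{prop}
\begin{proof}
Among all presentations $D$ of non-zero finitely presented quotients of $E$, choose one with $\dim D_0$ minimal. We may assume that $E=H_0(D)$. By Lemma \ref{closed}, \emph{every non-zero vector of $D_0$ generates $E$}. All irreducible quotients of $E$ are supersingular.

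\emph{Step 1.} Let $\chi=\chi^s$, and let $X$ be the $\chi$-eigenspace of $I$ in $D_0$. We claim that $X\subseteq D_1$, and that $X=X'\oplus\Pi X'$ for a subspace $X'$.

By (W) we have $X=X'\oplus X''$, where $K$ acts on $X'$ by a character and each non-zero vector of $X''$ generates $\sigma_\chi$. If a weight $\tau\subseteq D_0$ met $D_1$ trivially, then $E\cong\ind\tau$ by Lemma \ref{closed}. This is impossible, as $\ind\tau$ has non-supersingular irreducible quotients. So $\tau^{I_1}\subseteq D_1$ for all such $\tau$, and $X\subseteq D_1$.

An eigenvector of $\Pi$ in $X'$ would span a character of $G$. An eigenvector $x$ of $\Pi$ in $X''$ would satisfy $\Phi x=\pm x$, and so generate a quotient of $\ind\sigma_\chi/(T\mp1)$. Neither can generate $E$. Hence the $\Pi$-stable spaces $X'\cap\Pi X'$ and $X''\cap\Pi X''$ are zero. So $X'$ and $X''$ both have dimension at most $\frac12\dim X$. Equality must hold, and the claim follows.

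If $\chi\neq\chi^s$, then $\Pi$ exchanges the eigenspaces of $\chi$ and $\chi^s$ in $D_1$. We conclude that $D_1^{I_1}=L\oplus\Pi L$ for an $I$-stable subspace $L$.

\emph{Step 2.} Let $\Omega$ be an injective envelope of the $K$-representation $D_0$. It is also injective for $I$. The $\chi$-eigenspace of $I$ in $\Omega$ is $\Hom_K(\Ind_I^K\chi,\Omega)$. Its dimension is finite and depends only on the composition factors of $\Ind_I^K\chi$. These are the same for $\chi$ and $\chi^s$, as one sees from Brauer characters. If $\chi=\chi^s$, the eigenspace lies in the socle of $\Omega$, and hence in $D_1$ by Step 1. So there is a representation $L'$ of $I/I_1$ with
$$\Omega^{I_1}\cong D_1^{I_1}\oplus L'\oplus(L')^s .$$

Let $J$ and $J'$ be injective envelopes of the $I$-representations $L$ and $L'$. Their $I_1$-invariants are $L$ and $L'$. Put $\Omega_1=\Ind_{IZ}^N(J\oplus J')$, which is injective for $I$. Extend the projection $D_1^{I_1}\to L$ to an $I$-map $D_1\to J$. Frobenius reciprocity gives an $N$-map $D_1\to\Ind_{IZ}^NJ$. It is bijective on $I_1$-invariants, and hence injective. Thus $\Omega_1$ contains $D_1\oplus L'\oplus(L')^s$.

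Extend the embedding of this subspace in $\Omega$ to an $I$-map $\Omega_1\to\Omega$. This map is bijective on $I_1$-invariants, so it is injective. It splits, and a complement has no $I_1$-invariants. So it is an isomorphism.

\emph{Step 3.} We now have actions of $KZ$ and $N$ on $\Omega$ which agree on $IZ$. By \cite[\S5]{pas} they extend to a smooth action of $G$. As $\Omega^{I_1}$ is finite dimensional, $\Omega$ is admissible \cite[\S6]{pas}. It contains $D$ as a subdiagram. Let $\pi$ be the image of $E\to\Omega$. A non-zero subrepresentation of $\pi$ meets $D_0$, because $\Omega$ is an essential extension of $D_0$. It is therefore equal to $\pi$.
\end{proof}

\subsection{Construction}

\begin{prop}\label{one} Let $V$ be finitely presented and generated by $V^{I_1}$. Let $A\subseteq V$ be finitely generated of infinite length, and let $n\ge0$. Then $V$ has an irreducible admissible supersingular quotient $\pi$ such that $A$ maps onto $\pi$ and $\dim\pi^{I_1}>n$.
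\end{prop}
\begin{proof}
By Lemma \ref{large}, after dividing $V$ by a finitely generated subrepresentation of $A$, we may assume that $A$ contains $\ind\sigma/(T^{n+1})$. The image of $T^n$ in the latter is isomorphic to $\ind\sigma/(T)$. Apply Proposition \ref{glue} to this subrepresentation, and then Proposition \ref{adm}. We obtain an irreducible admissible supersingular quotient $\pi$ of $V$ onto which it maps. The resulting element of $\Hom_K(\sigma,\pi)$ is killed by $T^{n+1}$ but not by $T^n$. Hence $\dim\pi^{I_1}\geq\dim\Hom_K(\sigma,\pi)>n$.
\end{proof}

\begin{thm}\label{residual} Suppose that $F\neq\Qp$. Let $V$ be a finitely presented representation with a central character, generated by $V^{I_1}$. For a non-zero finite dimensional subspace $W\subseteq V$, the following are equivalent:
\begin{itemize}
\item[(i)] $W\cap V^{\fin}=0$;
\item[(ii)] $W$ injects into an irreducible supersingular quotient of $V$;
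\item[(iii)] $W$ injects into infinitely many pairwise non-isomorphic irreducible admissible supersingular quotients of $V$.
\end{itemize}
\end{thm}
\begin{proof}
Clearly (iii) implies (ii). Also (ii) implies (i), because $V^{\fin}$ has no supersingular constituent.

Assume (i). Every non-zero vector of $W$ generates a representation of infinite length. Using Proposition \ref{one} repeatedly, we find pairwise non-isomorphic irreducible admissible supersingular quotients $\pi_1,\dots,\pi_m$ of $V$ such that $W$ injects into $\bigoplus\pi_j$. Let $W_j$ be the image of $W$ in $\pi_j$. Choose a basis $(w_{ij})_i$ of $W_j$ and a non-zero vector $g_j\in\pi_j$.

Admissibility implies that $\End_G(\pi_j)=k$. By the Jacobson density theorem, there are $a_{ij}\in k[G]$ such that
\begin{equation}\label{density}
a_{ij}w_{ij}=g_j,\qquad a_{ij}w_{i'j'}=0\quad\text{for }(i',j')\neq(i,j).
\end{equation}
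Lift the $w_{ij}$ to $W$ and the $g_j$ to $V$. Let $E_j$ be the quotient of $V$ by a finitely generated subrepresentation of $\Ker(V\to\pi_j)$. If these subrepresentations are large enough, then the following finitely many conditions hold: the $w_{ij}$ form a basis of the image of $W$ in $E_j$, the vector $g_j$ generates $E_j$, and (\ref{density}) is valid in $E=\bigoplus E_j$.

Map $V$ diagonally to $E$. By (\ref{density}), the subrepresentation of $E$ generated by the image of a non-zero vector of $W$ contains some $E_j$. Each $E_j$ has infinite length, since it maps onto $\pi_j$. By Proposition \ref{glue}, $E$ has a finitely presented quotient $\overline E$ of infinite length onto which every $E_j$ maps. So the image of every non-zero vector of $W$ generates $\overline E$.

In particular $\overline E$ is a quotient of $V$, and $W$ injects into every non-zero quotient of $\overline E$. Proposition \ref{one}, applied to $\overline E$ for all $n$, gives (iii).
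\end{proof}

\begin{cor}\label{diagrams} Let $V$ be any representation with a central character which is generated by $V^{I_1}$ and has no non-supersingular irreducible subrepresentation. Then every non-zero subdiagram $D$ of $V$ is a subdiagram of infinitely many pairwise non-isomorphic irreducible admissible supersingular representations.
\end{cor}
\begin{proof}
For a large finite dimensional $N$-stable subspace $L\subseteq V^{I_1}$ and large $n$, the subdiagram $D'=(\langle KL\rangle,L)^{(n)}$ of $V$ contains $D$. The representation $H_0(D')$ is generated by $L$. An irreducible subrepresentation of it would be non-supersingular. It would meet $D_0'$ by Corollary \ref{fin}, and so embed in $V$. Hence $H_0(D')^{\fin}=0$, and Theorem \ref{residual} applies with $W=D_0'$.
\end{proof}

\subsection{Hecke modules}

Let $\HH=\End_G(\cInd_{I_1}^G\mathbf 1)$, and let $\HH_K$ be the subalgebra supported on $K$. We use the notation of \cite[\S2]{pas}. The algebra $\HH$ is generated by $\HH_K$ and $T_\Pi^{\pm1}$, and $\HH_K$ is generated by $T_{n_s}$ and the idempotents $e_\chi$. The element $T_\Pi$ acts on $I_1$-invariants as $\Pi^{-1}$. The centre acts on a module through the $T_z$, $z\in Z$.

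By Vign\'eras \cite{vig}, $\pi^{I_1}$ is simple if $\pi$ is irreducible and not supersingular. The simple modules which do not arise in this way are the supersingular ones. If $\pi$ is irreducible, admissible and supersingular, then all composition factors of $\pi^{I_1}$ are supersingular \cite[Theorem 5.3]{ov}.

\begin{thm}\label{main} Suppose that $F\neq\Qp$. For a non-zero finite dimensional right $\HH$-module $M$, the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ acts on $M$ by a character, and all composition factors of $M$ are supersingular;
\item[(ii)] $M$ embeds in $\pi^{I_1}$ for an irreducible admissible supersingular representation $\pi$ of $G$;
\item[(iii)] there are infinitely many pairwise non-isomorphic $\pi$ as in (ii).
\end{itemize}
\end{thm}
\begin{proof}
An irreducible admissible representation has a central character. By the facts just recalled, it remains to show that (i) implies (iii). After an unramified twist we may assume that the central character is our $\zeta$, so that $T_\Pi^2=1$ on $M$.

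If $\chi=\chi^s$, then $-T_{n_s}$ is idempotent on $Me_\chi$. If $\chi\neq\chi^s$, then $T_{n_s}$ maps each of $Me_\chi$ and $Me_{\chi^s}$ into the other, and its square is zero on them. Hence $M$ is a direct sum of $\HH_K$-modules of the forms $\tau^{I_1}$, with $\tau$ a weight, and $(\Ind_I^K\chi)^{I_1}$; see \cite[\S\S2--3]{pas} for these modules. Let $D_0$ be the corresponding direct sum of the representations $\tau$ and $\Ind_I^K\chi$. It is generated by $D_0^{I_1}\cong M$.

Put $D_1=D_0^{I_1}$, and let $\Pi$ act on it by $T_\Pi$. As $T_\Pi e_\chi=e_{\chi^s}T_\Pi$, this defines a diagram $D$. The representation $V=H_0(D)$ is generated by $D_1$, and $D_1$ is an $\HH$-submodule of $V^{I_1}$ isomorphic to $M$.

Suppose that $V$ has an irreducible subrepresentation $\pi'$. It is not supersingular, and it meets $D_0$ by Corollary \ref{fin}. So the simple non-supersingular module $(\pi')^{I_1}$ meets $M$, which contradicts (i). Therefore $V^{\fin}=0$, and Theorem \ref{residual} with $W=D_1$ gives (iii).
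\end{proof}

For simple $M$ we recover the existence theorem of \cite{pas}. The hypothesis on $F$ is necessary: if $F=\Qp$, then by \cite{br,vig} only simple modules satisfy (ii).

\begin{thebibliography}{99}
\bibitem{bl} L. Barthel, R. Livn\'e, \emph{Irreducible modular representations of $\GL_2$ of a local field}, Duke Math. J. 75 (1994).
\bibitem{br} C. Breuil, \emph{Sur quelques repr\'esentations modulaires et $p$-adiques de $\GL_2(\Qp)$ I}, Compositio Math. 138 (2003).
\bibitem{bp} C. Breuil, V. Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. 216 (2012).
\bibitem{gls} E. Ghate, D. Le, M. Sheth, \emph{Non-admissible irreducible representations of $p$-adic $\GL_n$ in characteristic $p$}, Represent. Theory 27 (2023).
\bibitem{hendel} Y. Hendel, \emph{On the universal mod $p$ supersingular quotients for $\GL_2(F)$ over $\overline{\mathbf F}_p$ for a general $F/\Qp$}, arXiv:1506.08050.
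\bibitem{hu} Y. Hu, \emph{Diagrammes canoniques et repr\'esentations modulo $p$ de $\GL_2(F)$}, J. Inst. Math. Jussieu 11 (2012).
\bibitem{huang} D. Huang, \emph{Non-admissible smooth irreducible representations of $\GL_2(F)$ for totally ramified extensions $F/\Qp$}, arXiv:2611.06056.
\bibitem{le} D. Le, \emph{On some nonadmissible smooth irreducible representations for $\GL_2$}, Math. Res. Lett. 26 (2019).
\bibitem{ls} D. Le, M. Singh, \emph{On the existence of nonadmissible irreducible smooth representations of $p$-adic $\GL_n$}, arXiv:2611.05552.
\bibitem{morra} S. Morra, \emph{On some representations of the Iwahori subgroup}, J. Number Theory 132 (2012).
\bibitem{ov} R. Ollivier, M.-F. Vign\'eras, \emph{Parabolic induction in characteristic $p$}, Selecta Math. 24 (2018).
\bibitem{pas} V. Pa\v sk\=unas, \emph{Coefficient systems and supersingular representations of $\GL_2(F)$}, M\'em. Soc. Math. Fr. 99 (2004); arXiv:math/0403240.
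\bibitem{schein1} M. Schein, \emph{An irreducibility criterion for supersingular mod $p$ representations of $\GL_2(F)$ for totally ramified extensions $F$ of $\Qp$}, Trans. Amer. Math. Soc. 363 (2011).
\bibitem{schein2} M. Schein, \emph{A family of irreducible supersingular representations of $\GL_2(F)$ for some ramified $p$-adic fields}, arXiv:2109.15244.
\bibitem{schraen} B. Schraen, \emph{Sur la pr\'esentation des repr\'esentations supersinguli\`eres de $\GL_2(F)$}, J. Reine Angew. Math. 704 (2015).
\bibitem{sheth} M. Sheth, \emph{On irreducible supersingular representations of $\GL_2(F)$}, arXiv:2210.07283.
\bibitem{shotton} J. Shotton, \emph{On the category of finitely presented mod $p$ representations of $\GL_2(F)$}, arXiv:1710.06003.
\bibitem{vig} M.-F. Vign\'eras, \emph{Representations modulo $p$ of the $p$-adic group $\GL(2,F)$}, Compositio Math. 140 (2004).
\bibitem{wu} Z. Wu, \emph{A note on presentations of supersingular representations of $\GL_2(F)$}, Manuscripta Math. 165 (2021).
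\end{thebibliography}
\end{document}
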